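# Large deviations for fully coupled piecewise deterministic Markov processes by optional stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faggionato, Gabrielli and Ribezzi Crivellari proved a large deviation principle for an ODE fully coupled to a fast finite-state jump process. We give a short, elementary proof. The lower bound, which is the hard half, follows from one application of optional stopping to an exponential martingale. Its tilt is a Perron eigenvector that depends on the accumulated deviation from the target path. The argument applies directly to every target path and uses no law of large numbers. It needs only continuous jump rates. The other two theorems of that paper, on averaging and coarse-graining, are then deduced from the upper bound.

## 1. The theorem

Fix $T>0$ and a finite set $\Gamma$. Let $\Delta\subset\mathbb R^\Gamma$ be the set of probability vectors. For $(z,t)\in\mathbb R^d\times[0,T]$ we are given vector fields $F_i(z,t)$, $i\in\Gamma$, and rates $r_{ik}(z,t)\ge0$, $i\ne k$. Let $Q(z,t)$ be the matrix with off-diagonal entries $r_{ik}(z,t)$ and zero row sums. We assume:

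- **(F)** Each $F_i$ is continuous, is locally Lipschitz in $z$ uniformly in $t$, and satisfies $|F_i(z,t)|\le\kappa_1+\kappa_2|z|$.
- **(Q)** The rates are continuous, and each $Q(z,t)$ is irreducible.

Write $\mu(z,t)\in\Delta$ for the invariant law of $Q(z,t)$.

For $\lambda>0$, the process $(X,\sigma)$ starts at a fixed point $(x_0,\sigma_0)$. The path $X$ solves $\dot X=F_{\sigma(t)}(X,t)$, and $\sigma$ jumps from $i$ to $k$ at rate $\lambda r_{ik}(X(t),t)$. Let $\xi(t)\in\Delta$ be the vector with entries $\xi_i(t)=\mathbf 1\{\sigma(t)=i\}$.

The pair $(X,\xi)$ lies in the set $\Upsilon$ of pairs $(x,\rho)$ such that $\rho:[0,T]\to\Delta$ is measurable (modulo null sets), $x$ is continuous, and
$$x(t)=x_0+\int_0^t\sum_i\rho_i(s)F_i(x(s),s)\,ds,\qquad t\le T. \tag{1}$$
Give $\Upsilon$ the metric $\|x-x'\|_\infty+\|\rho-\rho'\|_*$, where
$$\|\rho\|_*=\sup_{t\le T}\Big|\int_0^t\rho(s)\,ds\Big|$$
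and $|\cdot|$ is the Euclidean norm. For $v\in\mathbb R^\Gamma$ and $\pi\in\Delta$, define
$$h_i(z,t,v)=-\frac{(Q(z,t)e^v)_i}{e^{v_i}}=\sum_{k\ne i}r_{ik}(z,t)\big(1-e^{v_k-v_i}\big),$$
$$j(\pi,z,t)=\sup_{v\in\mathbb R^\Gamma}\pi\cdot h(z,t,v),\qquad J(x,\rho)=\int_0^Tj(\rho(t),x(t),t)\,dt .$$
Thus $j$ is the Donsker–Varadhan functional [DV] of $Q(z,t)$.

**Theorem 1.** *Assume (F) and (Q). Then $\Upsilon$ is compact, and $J:\Upsilon\to[0,\infty)$ is lower semicontinuous. For every closed $K\subset\Upsilon$ and open $O\subset\Upsilon$,*
$$\limsup_{\lambda\to\infty}\frac1\lambda\log P\big((X,\xi)\in K\big)\le-\inf_KJ,\qquad
\liminf_{\lambda\to\infty}\frac1\lambda\log P\big((X,\xi)\in O\big)\ge-\inf_OJ .$$
*If $Q=Q(z,t)$ is reversible with respect to $\mu=\mu(z,t)$, then*
$$j(\pi,z,t)=-\langle f,Qf\rangle_{L^2(\mu)},\qquad f=\sqrt{\pi/\mu}. \tag{2}$$

This is Theorem 2.3 of [FGR], except that the rates are assumed there to be $C^1$. Their Theorems 2.2 and 2.5 are proved in Sections 5 and 6.

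## 2. Previous proofs and what is new

Large deviations for the slow variable in fully coupled averaging were obtained by Veretennikov [V] and Kifer [Ki]. The joint principle above is due to [FGR]. The closest existing proofs are the following.

- **Tilting [FGR].** One first proves an averaging theorem, using two nested time discretizations and a uniform large deviation estimate for frozen chains. One then proves existence, uniqueness and $C^1$ regularity of the normalized maximizer in the definition of $j$. Averaging for the tilted process gives the lower bound at smooth, strictly positive $\rho$. An approximation argument extends it to all $\rho$.
- **Weak convergence.** Budhiraja, Dupuis and Ganguly [BDG] use a variational representation for Poisson random measures and an averaging analysis of controlled processes. They perturb the controls so that the limit trajectory is unique. They allow a small diffusion, but each jump rate must be identically zero or bounded below.
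- **Subsequential rate functions.** Yasodharan and Sundaresan [YS], following Puhalskii [P], treat a mean-field slow variable, with continuous fast rates bounded below on a fixed graph. They identify the rate at regular paths through regularity of the optimizers, and then approximate.
- **Hamilton–Jacobi equations.** Kraaij and Schlottke [KS] treat the slow variable of general slow–fast systems. They use the Feng–Kurtz theory [FK] and a comparison principle for viscosity solutions proved in a companion paper.

The last three works cover slow dynamics that are not considered here.

**The new contribution is the proof of the lower bound in Section 4.2.** It needs no averaging or ergodic theorem, time discretization, maximizer for $j$, approximation of the target path, control representation or comparison principle. Beyond basic real analysis, the whole proof of Theorem 1 uses Dynkin's formula, optional stopping, and the following form of the Perron–Frobenius theorem [BP, Ch. 2].

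> **(PF)** An irreducible real matrix with nonnegative off-diagonal entries has exactly one right eigenvector in $\Delta$, and its entries are strictly positive.

The idea is to track $Y(t)=\int_0^t(\xi-\rho)\,ds$, the deviation from the target $\rho$. By (PF) we can choose a tilt $v$ for which $h=-2AY$ up to a constant vector, for any given $A>0$. Then
$$\xi\cdot h=\rho\cdot h-A\frac{d}{dt}|Y|^2\le j-A\frac d{dt}|Y|^2 .$$
The expectation of $\exp(\lambda\int\xi\cdot h)$ is of order one. If $A$ is large, paths stopped on leaving the tube $|Y|<\delta$ contribute almost nothing to it. The paths that stay in the tube must therefore have probability at least about $e^{-\lambda J}$.

The ingredients have precedents. The exponential martingale and the upper bound argument are classical [DV, FGR]. Perron eigenvectors are a standard tool for these systems [BF]. Steering against the current error is the idea behind Blackwell approachability [B] and Krasovskii–Subbotin extremal aiming [KrS], and quadratic penalties are standard in comparison proofs [FK]. To my knowledge, their combination into this direct proof is new.

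## 3. Three elementary lemmas

By (F) and Gronwall's inequality, all solutions of (1) stay in one closed ball $B$, and so they share one Lipschitz constant. Let $R$ bound $\sum_{k\ne i}r_{ik}$ on $B\times[0,T]$ for all $i$. In particular, the process does not explode. Taking $v=0$ and using $h_i\le R$, we get
$$0\le j\le R\qquad\text{on }\Delta\times B\times[0,T].$$

**Lemma 1.**

(a) *If $\rho_n,\rho$ are $\Delta$-valued, $\|\rho_n-\rho\|_*\to0$, and $g_n\to g$ in $L^1([0,T],\mathbb R^\Gamma)$, then $\int_0^T\rho_n\cdot g_n\to\int_0^T\rho\cdot g$.*

(b) *$\Upsilon$ is compact.*

(c) *Every open neighbourhood of $(x,\rho)$ in $\Upsilon$ contains a tube $\{(x',\rho')\in\Upsilon:\|\rho'-\rho\|_*<\delta\}$.*

*Proof.* (a) This is clear when $g_n=g$ is a step function. Step functions are dense in $L^1$, and $|\rho_n|,|\rho|\le1$.

(b) By Arzelà–Ascoli, every sequence in $\Upsilon$ has a subsequence along which $x_n$ and $\int_0^\cdot\rho_n$ converge uniformly. The second limit has difference quotients in $\Delta$, so it is the primitive of a $\Delta$-valued function. By (a), equation (1) passes to the limit.

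(c) Otherwise (b) yields a point $(x',\rho)\in\Upsilon$ outside the neighbourhood. But (1) and Gronwall's inequality give $x'=x$. ∎

The topology used in [FGR] is uniform convergence of $x$ together with weak convergence of the measures $\rho_i\,dt$. It is Hausdorff, and by (a) it is coarser than our compact topology. Hence the two coincide.

For bounded measurable $v:[0,T]\to\mathbb R^\Gamma$, put
$$J_v(x,\rho)=\int_0^T\rho(t)\cdot h(x(t),t,v(t))\,dt .$$
By Lemma 1(a), $J_v$ is continuous on $\Upsilon$. Note also that the formula for $J(x,\rho)$ makes sense for every $x\in C([0,T],B)$, whether or not (1) holds.

**Lemma 2.**

(a) *$J=\sup\{J_v: v\text{ Lipschitz}\}$. In particular, $J$ is lower semicontinuous on $\Upsilon$.*

(b) *For fixed $\rho$, the map $x\mapsto J(x,\rho)$ is upper semicontinuous on $C([0,T],B)$.*

*Proof.* (a) Clearly $J_v\le J$. Fix $(x,\rho)$ and a dense sequence $v^1=0,v^2,\dots$ in $\mathbb R^\Gamma$. Let $w_n(t)$ be the first of $v^1,\dots,v^n$ that maximizes $\rho(t)\cdot h(x(t),t,\cdot)$ among them. By monotone convergence, $J_{w_n}(x,\rho)\uparrow J(x,\rho)$. Each $w_n$ is a bounded a.e. limit of smooth functions, so dominated convergence finishes the proof.

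(b) Fix $\pi,z,t$ and $\theta\in(0,1)$. For $z'$ near $z$ we have $r_{ik}(z',t)\ge\theta r_{ik}(z,t)$ for all $i\neq k$; this is trivial when $r_{ik}(z,t)=0$. Since $1-e^{v_k-v_i}\le1$,
$$j(\pi,z',t)\le\theta j(\pi,z,t)+\sum_{i\ne k}\pi_i\big(r_{ik}(z',t)-\theta r_{ik}(z,t)\big).$$
Letting $z'\to z$ and then $\theta\to1$ shows that $j$ is upper semicontinuous in $z$. Now apply Fatou's lemma to $R-j$. ∎

**Lemma 3.** *Let $v(t)$ be an adapted $\mathbb R^\Gamma$-valued process whose paths are $L$-Lipschitz and bounded by $L$, for a constant $L$. Put $C=e^{(2+T)L}$. For every $\lambda>0$ and every stopping time $\tau\le T$,*
$$C^{-1}\le E\exp\Big(\lambda\int_0^\tau\xi(t)\cdot h(X(t),t,v(t))\,dt\Big)\le C .$$

*Proof.* Regard $\xi$ as a row vector. By Dynkin's formula, $m(t)=\xi(t)-\lambda\int_0^t\xi Q\,ds$ is a martingale, and it has integrable variation. Define
$$Z_i(t)=\exp\Big(v_i(t)-v_{\sigma_0}(0)+\int_0^t\xi\cdot(\lambda h-\dot v)\,ds\Big),\qquad M=\xi\cdot Z=Z_\sigma .$$
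For fixed $\lambda$, the process $Z$ is adapted, bounded and Lipschitz. We have $\xi\cdot\dot Z=\lambda h_\sigma Z_\sigma$ and $\xi QZ=-h_\sigma Z_\sigma$. The product rule gives
$$dM=Z\cdot dm+(\lambda\,\xi QZ+\xi\cdot\dot Z)\,dt=Z\cdot dm .$$
So $M$ is a martingale, and $EM(\tau)=M(0)=1$. Finally, $\log M(\tau)$ differs from $\lambda\int_0^\tau\xi\cdot h\,dt$ by at most $(2+T)L$. ∎

## 4. Proof of Theorem 1

### 4.1 Upper bound

For deterministic Lipschitz $v$, Lemma 3 and Markov's inequality give
$$P\big(J_v(X,\xi)>c\big)\le C_ve^{-\lambda c}. \tag{3}$$
Let $K$ be closed and $c<\inf_KJ$. By Lemma 2(a), the open sets $\{J_v>c\}$ cover $K$. Since $K$ is compact, finitely many suffice. Hence $P((X,\xi)\in K)=O(e^{-\lambda c})$. Let $c\uparrow\inf_KJ$.

### 4.2 Lower bound

Fix an open set $O$, a point $(x,\rho)\in O$ and $\varepsilon>0$. Put
$$Y(t)=\int_0^t(\xi-\rho)\,ds .$$
By Lemmas 1(c) and 2(b), there is $\delta>0$ such that, on the event $G=\{\sup_{t\le T}|Y(t)|<\delta\}$,
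$$(X,\xi)\in O\qquad\text{and}\qquad J(X,\rho)\le J(x,\rho)+\varepsilon. \tag{4}$$
Define $A$ by $A\delta^2=(R+\varepsilon)T+1$.

**The tilt.** Let $(z,t,y)$ range over the compact set $B\times[0,T]\times\{y\in\mathbb R^\Gamma:|y|\le2T\}$. Let $u=u(z,t,y)\in\Delta$ be the positive eigenvector of
$$Q(z,t)-2A\operatorname{diag}(y)$$
given by (PF). A limit of eigenvectors in $\Delta$ is an eigenvector of the limit matrix, so uniqueness makes $u$ continuous.

The eigenvalue equation says that $h_i(z,t,\log u)+2Ay_i$ does not depend on $i$. Hence the vector $h(z,t,\log u)+2Ay$ is orthogonal to $\pi'-\pi$ for all $\pi,\pi'\in\Delta$. Approximating $\log u$ uniformly, we obtain a polynomial map $V$ such that, on this compact set,
$$(\pi'-\pi)\cdot\big(h(z,t,V(z,t,y))+2Ay\big)\le\varepsilon\qquad\text{for all }\pi,\pi'\in\Delta. \tag{5}$$

Set $v(t)=V(X(t),t,Y(t))$. The paths $X$ and $Y$ are bounded and Lipschitz, with deterministic constants independent of $\lambda$. So Lemma 3 applies to $v$, with $C$ independent of $\lambda$.

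Take $\pi'=\xi(t)$ and $\pi=\rho(t)$ in (5). Since $\xi-\rho=\dot Y$ and $\rho\cdot h\le j$, we get for a.e. $t$
$$\xi(t)\cdot h(X(t),t,v(t))\le j(\rho(t),X(t),t)+\varepsilon-A\frac d{dt}|Y(t)|^2. \tag{6}$$

**Stopping.** Let $\tau=T\wedge\inf\{t:|Y(t)|\ge\delta\}$, and integrate (6) over $[0,\tau]$.

- On $G$ we have $\tau=T$. By (4), the integral is at most $J(x,\rho)+\varepsilon+\varepsilon T$.
- Off $G$ we have $|Y(\tau)|=\delta$. The integral is at most $(R+\varepsilon)T-A\delta^2=-1$.

Lemma 3 therefore gives
$$C^{-1}\le e^{\lambda(J(x,\rho)+\varepsilon+\varepsilon T)}P(G)+e^{-\lambda}.$$
Since $(X,\xi)\in O$ on $G$, it follows that
$$\liminf_{\lambda\to\infty}\frac1\lambda\log P\big((X,\xi)\in O\big)\ge-J(x,\rho)-\varepsilon(1+T).$$
Let $\varepsilon\to0$ and optimize over $(x,\rho)\in O$.

### 4.3 The reversible formula

The numbers $c_{ik}=\mu_ir_{ik}$ are symmetric, and $f_i^2e^{v_k-v_i}+f_k^2e^{v_i-v_k}\ge2f_if_k$. Hence
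$$\pi\cdot h=\sum_{i\ne k}c_{ik}f_i^2(1-e^{v_k-v_i})\le\sum_{i\ne k}c_{ik}f_i(f_i-f_k)=-\langle f,Qf\rangle_{L^2(\mu)} .$$
Equality is approached by taking $v_i=\log(f_i+\eta)$ with $\eta\downarrow0$. This proves (2) and completes the proof of Theorem 1. ∎

For $\Gamma=\{0,1\}$, formula (2) reads $j=(\sqrt{\pi_0r_{01}}-\sqrt{\pi_1r_{10}})^2$, which is Corollary 2.4 of [FGR].

## 5. The averaging principle

In [FGR], averaging is the main input to the lower bound. Here it is a consequence of the upper bound.

**Theorem 2.** *Assume (F) and (Q), and that the rates are locally Lipschitz in $z$ uniformly in $t$. Let $\bar F=\sum_i\mu_iF_i$. The equation $\dot x=\bar F(x,t)$, $x(0)=x_0$, has a unique solution $x_*$ on $[0,T]$. For every $\delta>0$, $i\in\Gamma$ and $g\in C[0,T]$, the probabilities*
$$P\big(\|X-x_*\|_\infty\ge\delta\big),\qquad P\Big(\Big|\int_0^Tg(t)\big(\xi_i(t)-\mu_i(x_*(t),t)\big)dt\Big|\ge\delta\Big)$$
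*tend to zero exponentially fast as $\lambda\to\infty$.*

*Proof.* The matrix $Q+\mathbf 1\mathbf 1^\top$ is invertible. Indeed, multiplying by $\mathbf 1$ shows that a left null vector has sum zero. It is then annihilated by $Q$, so it is a multiple of $\mu$, and so it is zero. Thus
$$\mu=\mathbf 1^\top(Q+\mathbf 1\mathbf 1^\top)^{-1}$$
is continuous, and locally Lipschitz in $z$ uniformly in $t$. Therefore $\bar F$ satisfies (F), and $x_*$ exists and is unique.

If $j(\pi,z,t)=0$, then $v=0$ maximizes $\pi\cdot h(z,t,v)$. The gradient at $v=0$ is $-\pi Q(z,t)$. Hence
$$J(x,\rho)=0\quad\Longrightarrow\quad\rho(t)Q(x(t),t)=0\ \text{ for a.e. }t. \tag{7}$$
So a zero of $J$ satisfies $\rho(t)=\mu(x(t),t)$ a.e., and then $x=x_*$ by (1).

The two events in the statement thus correspond to compact subsets of $\Upsilon$ that contain no zero of $J$. By lower semicontinuity, $J$ has a positive infimum on each. Apply the upper bound. ∎

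## 6. Fast and slow jumps

For completeness we also derive the remaining theorem of [FGR]. This section follows the standard martingale approach to averaging [Ku, CDMR], with (3) supplying local equilibrium.

Partition $\Gamma$ into classes $\Gamma_1,\dots,\Gamma_\ell$, and replace the jump generator $\lambda Q$ by $\lambda Q+S$. Now $Q$ has jumps only within classes and is irreducible on each class, while $S$ has jumps only between classes. Assume (F), and that all rates are continuous and locally Lipschitz in $z$ uniformly in $t$.

Let $\mu^a(z,t)$ be the invariant law of $Q(z,t)$ supported on $\Gamma_a$. Let $\alpha(t)$ be the class of $\sigma(t)$, and put
$$\bar F_a=\sum_i\mu_i^aF_i,\qquad \bar S_{ab}=\sum_{i\in\Gamma_a,\;k\in\Gamma_b}\mu_i^aS_{ik}.$$
As in Section 5, each $\bar F_a$ satisfies (F).

**Theorem 3.** *As $\lambda\to\infty$, $(X,\alpha)$ converges in law in $D([0,T],\mathbb R^d\times\{1,\dots,\ell\})$ to the piecewise deterministic Markov process with fields $\bar F_a$ and jump generator $\bar S$, started at $(x_0,\alpha(0))$.*

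*Proof.* **Tightness.** The jump intensity of $\alpha$ is at most a constant $R'$ independent of $\lambda$. The expected number of jumps is at most $R'T$, and the conditional probability of a jump within time $\theta$ after any stopping time is at most $R'\theta$. So, with probability at least $1-(2+R'T)R'\theta$, the jump times are at distance at least $\theta$ from each other and from $0$ and $T$. Such paths form a compact set in the Skorokhod topology.

Since $\Upsilon$ is compact, $(X,\xi,\alpha)$ is tight. Let $(x,\rho,\beta)$ be a limit in law along a sequence $\lambda\to\infty$. The probability that $\beta$ jumps in an open interval is at most $R'$ times its length, so $\beta$ has no fixed jump times.

**The continuous component.** Lemma 3 still holds, with a different constant $C$. Indeed, in the definition of $Z$ one adds to $\lambda h_i$ the term $-(Se^v)_i/e^{v_i}$, which is bounded independently of $\lambda$. Lemmas 1 and 2, (3) and (7) did not use irreducibility, so they also hold.

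By Lemma 2(a) and (3), every point with $J>0$ has an open neighbourhood whose probability tends to zero. Hence $J(x,\rho)=0$ almost surely, and $\rho Q=0$ a.e. by (7).

Skorokhod convergence implies convergence at almost every time. By Lemma 1(a), the identity $\int_0^T\xi(t)\cdot\mathbf 1_{\Gamma_{\alpha(t)}}\,dt=T$ therefore passes to the limit. So $\rho(t)$ is supported on $\Gamma_{\beta(t)}$, and for a.e. $t$
$$\rho(t)=\mu^{\beta(t)}(x(t),t),\qquad\dot x(t)=\bar F_{\beta(t)}(x(t),t).$$
In particular, $x|_{[0,t]}$ is determined by $\beta|_{[0,t]}$.

**The jumps.** Since $Q\mathbf 1_{\Gamma_b}=0$, the process
$$\mathbf 1\{\alpha(t)=b\}-\int_0^t\xi(s)S(X(s),s)\mathbf 1_{\Gamma_b}\,ds$$
is a martingale, bounded uniformly in $\lambda$. By Lemma 1(a), its value at $t$ is a continuous function of $(X,\xi,\alpha)$ wherever $\alpha$ does not jump at $t$. Test its increments against functions of finitely many earlier values of $\alpha$, and pass to the limit. This shows that
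$$\mathbf 1\{\beta(t)=b\}-\int_0^t\bar S_{\beta(s)b}(x(s),s)\,ds$$
is a martingale in the filtration of $\beta$. Integrating $\mathbf 1\{\beta(s-)\ne b\}$ against it, we find that the number of jumps of $\beta$ into $b$ has compensator
$$\int_0^t\mathbf 1\{\beta(s)\ne b\}\,\bar S_{\beta(s)b}(x(s),s)\,ds .$$
The claimed limit process has the same compensator, as a functional of its own jump history. The law of a marked point process is determined by its compensator in its own filtration [JS, Theorem III.1.26]. This identifies the law of $\beta$, and hence that of $(x,\beta)$. ∎
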